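# A short proof of the Auscher–Tchamitchian theorem on critical spaces for Navier–Stokes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auscher and Tchamitchian proved that the Kato–Weissler method works in every critical space whose Littlewood–Paley product constants $\eta_n$ are summable. We give a short proof with no paraproduct and no case distinction. The same computation gives local existence and regularity. We also replace the proof of their counterexample theorem by a single inequality for wave packets, which gives a stronger result. For $\eta_n=n^{-a}$, the method can fail for every $a<1$, where previously $a\le 1/2$ was needed.

## 1. Setting and results

On $\mathbb R^3$ consider
$$
u(t)=e^{t\Delta}u_0+B(u,u)(t),\qquad B(u,v)(t)=\int_0^t e^{(t-s)\Delta}P(D)\big(u(s)v(s)\big)\,ds, \tag{1}
$$
where $P\not\equiv0$ is homogeneous of degree 1 and smooth away from $0$. This is the scalar model of Navier–Stokes studied in [AT]. Our proofs of Theorems A and B also apply componentwise to the system. Functions may be complex-valued.

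Write $f^\lambda(x)=\lambda f(\lambda x)$, and call $\operatorname{supp}\hat f$ the *spectrum* of $f$. Fix a smooth radial $\varphi$, equal to 1 on $|\xi|\le\frac12$ and supported in $|\xi|\le1$. Put $\Delta_j=\varphi(2^{-j-1}D)-\varphi(2^{-j}D)$. Its symbol is supported in $\Gamma_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$.

The following definitions are those of [AT]. Given a nonnegative sequence $\eta=(\eta_n)_{n\in\mathbb Z}$, a Banach space $E$ is **$\eta$-compatible** if:

* **(E1)** $\mathcal S\subset E\subset\mathcal S'$ continuously, $f=\sum_j\Delta_jf$ in $\mathcal S'$ for all $f\in E$, and $\mathcal S$ is dense in $E$ (*case 1*) or in a predual of $E$ (*case 2*).
* **(E2)** Translations and the maps $f\mapsto f^\lambda$ are isometries of $E$.
* **(E3)** If $f,g\in E$ have spectra in $\Gamma_k,\Gamma_l$, then for all $j$ we have $\Delta_j(fg)\in E$ and
$$2^j\|\Delta_j(fg)\|_E\le \eta_{\max(k,l)-j}\;2^k\|f\|_E\;2^l\|g\|_E .$$

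The left side vanishes when $j\ge\max(k,l)+4$, so only the $\eta_n$ with $n\ge-3$ matter.

For a Banach space $F$ stable under dilations, put $\|f\|_{t,F}=\|f^{\sqrt t}\|_F$. For $0<T\le\infty$, let $\mathcal F_T$ be the space of continuous $u:(0,T)\to F$ with $\|u\|_{\mathcal F_T}=\sup_{t<T}\|u(t)\|_{t,F}<\infty$. The pair $(E,F)$ is **admissible** if:

* **(F1)** $F\subset\mathcal S'$ continuously, translations are isometries of $F$, the norms $\|\cdot\|_{t,F}$ are uniformly equivalent for $t$ in compact subsets of $(0,\infty)$, and $e^\Delta:E\to F$ is bounded.
* **(F2)** $B:\mathcal F_\infty\times\mathcal F_\infty\to\mathcal F_\infty$ is bounded, and $B(u,v)(t)\to0$ in $\mathcal S'$ as $t\to0$.

Solutions then come from Picard's lemma: if $\|B\|\le K$ and $4K\|a\|<1$, the map $u\mapsto a+B(u,u)$ is a contraction of the closed ball of radius $2\|a\|$.

The main theorem of [AT] is the following.

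**Theorem A** ([AT, Théorèmes 8 and 18]). *Let $E$ be $\eta$-compatible, with $\sum_{n\ge0}\eta_n<\infty$. Then there is a space $F$ such that $(E,F)$ is admissible, and $B$ is bounded on every $\mathcal F_T$ by a constant $K$ independent of $T$. Equation (1) has a solution in $\mathcal F_\infty$ if $\|u_0\|_E$ is small. It has a solution in some $\mathcal F_T$ whenever $u_0\in E$ and $\|\Delta_ju_0\|_E\to0$ as $j\to+\infty$.*

It has two companions.

**Theorem B** (cf. [AT, Théorèmes 9 and 18]). *Suppose also that $\sum_{n\ge0}n\eta_n<\infty$. Then $(E,E\cap F)$ is admissible, and every solution $u\in\mathcal F_T$ with $u_0\in E$ belongs to $C_b((0,T);E)$. In case 2, $u(t)\to u_0$ weak-$*$ as $t\to0$.*

*In case 1, there is a Banach space $X_T\subset C_b([0,T);E)$ on which $B$ is bounded and into which the heat flow maps $E$ boundedly. It contains every solution $u\in\mathcal F_T$ with $u_0\in E$ and $\limsup_{t\to0}\|u(t)\|_{t,F}<1/K$, in particular those constructed in Theorem A.*

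**Theorem C.** *Let $\eta$ be positive and nonincreasing, and put $\theta_n=\inf_{i\ge0}2^{3i/2}\eta_{n+i}$ for $n\ge0$. Assume either*

1. *$\limsup_{n\to\infty} n\theta_n/\log n=\infty$, or*
2. *$\sup_n n\theta_n=\infty$ and $P(\omega)P(-\omega)\ne0$ for some $\omega$.*

*Then there is an $\eta$-compatible $E$ such that, for every $F$ satisfying (F1) and every $T$, the map $B$ is not bounded on $\mathcal F_T$.*

### Previous work

The method is due to Weissler [W] and Kato [Kat]. Abstract conditions for it, based on product estimates of Hölder or power type, appear in [C, M, FLT, Kar, L, HK, FPV]. The earlier conditions examined in [AT, §3.7] all force $\eta$ to decay geometrically. The Koch–Tataru theorem [KT] gives solutions for small data in $BMO^{-1}$, but it does not give an admissible pair. I know of no proofs of the three theorems other than those in [AT].

Theorem C is proved in [AT, Théorème 11] under the hypothesis $\sum\theta_n^2=\infty$, which implies our hypothesis 1. If $\eta_n=(1+n)^{-a}$ for $n\ge0$, with $0\le a\le1$, then $\theta_n=\eta_n$. Thus [AT] leaves the range $\frac12<a\le1$ open, and Theorem C leaves only $a=1$.

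### What is new

* **The bilinear estimate.** In [AT] the product is split by Bony's formula. The two kinds of terms are integrated separately, and one of them in two time regimes. Here the estimate consists of the displays (7) and (9), each valid for all frequencies and times.
* **Continuity and local existence.** As in [AT], $F$ is a Besov space built over $E$. We choose its weight to leave room at both ends of the spectrum, which makes continuity in time automatic. It also makes the heat flow small for short times, so the linearization and second round of estimates in [AT, §2.6] are not needed.
* **The counterexamples.** Inequality (12) replaces the seven lemmas of [AT, §§4.2–4.4]. It also gives a necessary condition that applies to any space $E$.

No result of [AT] is used below.

There is one caveat, which concerns only Theorem B. That theorem contains the regularity theorem as stated in the introduction of [AT]. Read literally, Théorème 9 of [AT] also asserts norm continuity at $t=0$, in case 1, for solutions that are arbitrarily large near $t=0$. No argument for this is given in [AT], and I do not prove it.

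## 2. Standard facts

Let $E$ satisfy (E1) and (E2). Then
$$\|\phi*f\|_E\le\|\phi\|_1\|f\|_E\qquad(\phi\in\mathcal S), \tag{2}$$
because $\phi*f$ is an integral of translates of $f$. This is a Bochner integral in case 1 and a weak-$*$ integral in case 2.

There is $c>0$ such that, for $f\in E$ with spectrum in $\Gamma_j$,
$$
\|f\|_\infty\lesssim2^j\|f\|_E,\qquad
\|e^{t\Delta}f\|_E+2^{-j}\|e^{t\Delta}P(D)f\|_E\lesssim e^{-c4^jt}\|f\|_E . \tag{3}
$$
Moreover, $e^{t\Delta}f$ and $e^{t\Delta}P(D)f$ are continuous in $t\ge0$ with values in $E$.

To see this, rescale to $j=0$. Fix an even $\psi$ with $\hat\psi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ and $\hat\psi=1$ near $\Gamma_0$. Then $f(x)=\langle f(x+\cdot),\psi\rangle$, so translation invariance and $E\subset\mathcal S'$ give the first bound. The rest follows from (2), since the kernels $e^{t\Delta}\psi$ and $e^{t\Delta}P(D)\psi$ are continuous in $t$ and exponentially decaying in $L^1$.

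## 3. Proof of Theorem A

We may take $\eta_n=0$ for $n\le-4$, so that $\eta\in\ell^1(\mathbb Z)$.

**The space.** Let $\rho(r)=\min(r,1/r)^{1/4}$. It satisfies
$$\sum_{k\in\mathbb Z}\rho(4^kr)\lesssim1,\qquad\int_0^\infty\rho(r)\frac{dr}r=8,\qquad\frac{\sqrt r}{1+r}\le\rho(r)^2. \tag{4}$$
Let $F$ consist of the distributions $f=\sum_j\Delta_jf$ with all $\Delta_jf\in E$ and
$$\|f\|_F=\sup_j\frac{2^j\|\Delta_jf\|_E}{\rho(4^j)}<\infty .$$
By (3), $\|\Delta_jf\|_\infty\lesssim2^{-|j|/2}\|f\|_F$, so the series converges absolutely in $L^\infty$. Hence $F$ is a translation-invariant Banach space embedded in $L^\infty$.

The function $(\Delta_kf)^\lambda$ has the same $E$-norm as $\Delta_kf$, and its spectrum meets $\Gamma_j$ only if $\frac14\le2^{k-j}\lambda\le4$. Using this and (2) for $\lambda=t^{\pm1/2}$, we see that $F$ is stable under dilations and that, uniformly in $t$,
$$\|f\|_{t,F}\approx\sup_j\frac{\sqrt t\,2^j\|\Delta_jf\|_E}{\rho(4^jt)} . \tag{5}$$

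**Step 1: a membership test.** Let $w(t)=\sum_j\Delta_jw(t)$, with each $\Delta_jw:(0,T)\to E$ continuous, and let $(a_j)$ be bounded. Then
$$
\|\Delta_jw(t)\|_E\le\frac{a_j}{1+4^jt}\ \text{ for all }j,t
\quad\Longrightarrow\quad
w\in\mathcal F_T,\quad\|w(t)\|_{t,F}\lesssim\sup_ja_j\rho(4^jt). \tag{6}
$$
Indeed, by (4) the $j$-th term in (5) is at most $a_j\rho(4^jt)$. This tends to $0$ as $|j|\to\infty$, locally uniformly in $t$. So continuity of the blocks implies continuity in $F$.

By (3), the test applies to $w(t)=e^{t\Delta}u_0$ with $a_j=C\|\Delta_ju_0\|_E$. Thus the heat flow maps $E$ boundedly into $\mathcal F_\infty$, which completes (F1). The test also shows that $\|e^{t\Delta}u_0\|_{t,F}\to0$ as $t\to0$ whenever $\|\Delta_ju_0\|_E\to0$ as $j\to+\infty$.

**Step 2: the product.** Let $u,v$ have norm at most 1 in $\mathcal F_T$. Expand $uv=\sum_{k,l}\Delta_ku\,\Delta_lv$, which converges absolutely in $L^\infty$ at each time $s$. Apply (E3) and (5) to every term, and bound $\eta_{\max(k,l)-j}$ by $\eta_{k-j}+\eta_{l-j}$. By (4),
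$$
s\,2^j\|\Delta_j(uv)(s)\|_E\lesssim\sum_{k,l}(\eta_{k-j}+\eta_{l-j})\,\rho(4^ks)\rho(4^ls)\lesssim h(4^js), \tag{7}
$$
where
$$h(r)=\sum_n\eta_n\,\rho(4^nr),\qquad\sup h\le\|\eta\|_1,\qquad\int_0^\infty h(r)\frac{dr}r=8\|\eta\|_1 .$$
The same bound shows that $(f,g)\mapsto\Delta_j(fg)$ is bounded from $F\times F$ to $E$. So $s\mapsto\Delta_j(uv)(s)$ is continuous with values in $E$, and it is integrable by (7).

**Step 3: the time integral.** By Step 2 and (3), the integral
$$b_j(t)=\int_0^te^{(t-s)\Delta}P(D)\Delta_j(uv)(s)\,ds$$
exists in $E$, is continuous in $t$, and satisfies
$$\|b_j(t)\|_E\lesssim\Omega(4^jt),\qquad\Omega(\tau)=\int_0^\tau e^{-c(\tau-r)}h(r)\frac{dr}r . \tag{8}$$
Writing $1+\tau=(1+\tau-r)+r$ under the integral gives
$$(1+\tau)\,\Omega(\tau)\lesssim\int_0^\infty h(r)\frac{dr}r+\sup h\le9\|\eta\|_1 . \tag{9}$$

As in [AT, §2.3], the integral in (1) is understood block by block, that is, $B(u,v)=\sum_jb_j$. By (3), (8) and (9), this series converges absolutely in $L^\infty$ for each $t$, and $\Delta_jB(u,v)=b_j$. The test (6) now gives
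$$B(u,v)\in\mathcal F_T,\qquad\|B(u,v)\|_{\mathcal F_T}\lesssim\|\eta\|_1,$$
with a constant independent of $T$.

Finally, let $\phi\in\mathcal S$ and $\psi_j=2^{3j}\psi(2^j\cdot)$. We have $\langle b_j,\phi\rangle=\langle b_j,\psi_j*\phi\rangle$ and $\|\psi_j*\phi\|_1\lesssim\min(1,4^{-j})$. Hence
$$|\langle B(u,v)(t),\phi\rangle|\lesssim\sum_j2^{-|j|}\,\Omega(4^jt).$$
This tends to $0$ as $t\to0$, because $\Omega$ is bounded and $\Omega(0+)=0$. So (F2) holds. Both existence statements follow from Step 1 and Picard's lemma. ∎

**Remark.** The solutions satisfy $\|\Delta_ju(t)\|_E\le C_N(1+4^jt)^{-N}$ for every $N$, which are the bounds defining the spaces used in [AT]. Indeed, suppose that $\sqrt t\,2^j\|\Delta_ju(t)\|_E\lesssim\min(r^{1/4},r^{-\beta})$ with $r=4^jt$, as holds for $\beta=\frac14$. Steps 2 and 3, with this function in place of $\rho$, give $h(r)=O(r^{-\beta})$ and hence $\Omega(\tau)=O(\tau^{-\beta-1})$ at infinity. By (1), the bound then holds with $\beta+\frac12$ in place of $\beta$, and we iterate.

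## 4. Proof of Theorem B

Since $\int_0^x\rho(r)\,dr/r\le8\min(1,x^{1/4})$,
$$
\sum_{m\ge0}\int_0^{4^{-m}}h(r)\frac{dr}r\le8\sum_n\eta_n\sum_{m\ge0}\min\big(1,2^{(n-m)/2}\big)\lesssim\sum_{n\ge-3}(n+4)\eta_n<\infty .
$$
Together with (9), this gives $\sum_{j\in\mathbb Z}\sup_{1\le t\le4}\Omega(4^jt)<\infty$. Replacing $t$ by $4t$ only shifts $j$. So $\sum_jb_j(t)$ converges absolutely in $E$, locally uniformly in $t$, with a bound independent of $t$. Thus $B(u,v):(0,T)\to E$ is continuous, and
$$\|B(u,v)(t)\|_E\lesssim\|u\|_{\mathcal F_t}\|v\|_{\mathcal F_t}. \tag{10}$$
By (2), $e^{t\Delta}u_0$ is also bounded and continuous in $E$ for $t>0$.

Since $\|f\|_{t,E\cap F}=\|f\|_E+\|f\|_{t,F}$, the pair $(E,E\cap F)$ is admissible, and solutions lie in $C_b((0,T);E)$. In case 2, boundedness in $E$ and convergence in $\mathcal S'$ give $u(t)\to u_0$ weak-$*$.

In case 1, density and (2) show that $e^{t\Delta}u_0\to u_0$ in $E$ as $t\to0$, and that $\|\Delta_ju_0\|_E\to0$ as $j\to+\infty$. Put
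$$X_T=\{u\in\mathcal F_T\cap C_b([0,T);E):\ \|u(t)\|_{t,F}\to0\text{ as }t\to0\},$$
with the sum of the two norms. The heat flow maps $E$ boundedly into $X_T$ by Step 1. The map $B$ is bounded on $X_T$ by (10) and Theorem A, applied on each interval $(0,t)$.

If $u$ is a solution and $\ell=\limsup_{t\to0}\|u(t)\|_{t,F}$, then (1) gives $\ell\le K\ell^2$. So $\ell<1/K$ forces $\ell=0$, and then $u\in X_T$ by (10). ∎

## 5. Proof of Theorem C

### A necessary condition

Fix a unit vector $\omega$ with $P(\omega)\ne0$. Under hypothesis 2, choose it so that $P(-\omega)\ne0$ as well. Fix $\Phi$ with $0\le\hat\Phi\in C_c^\infty(\{|\xi|<1\})$ and $\Phi(0)=1$. Define the wave packets
$$p_n^\pm(x)=e^{\pm i\omega\cdot x}\,\Phi(2^{-n}x).$$

**Proposition.** *Let $E$ be any Banach space with $\mathcal S\subset E\subset\mathcal S'$ continuously. Suppose that $F$ satisfies (F1) and that $B$ is bounded on some $\mathcal F_T$. Then, for large $n$,*
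$$\max_\pm\|p_n^\pm\|_E\gtrsim n/\log n .$$
*If $P(-\omega)\ne0$, then $\max_\pm\|p_n^\pm\|_E\gtrsim n$.*

The proof lets many high frequencies feed one low frequency, as in Bourgain–Pavlović [BP], and then iterates. A related iterated transfer to low frequencies is used by Palasek [P].

*Proof.* By scaling we may assume $T>1$. For $n\ge1$, let $W_n^\pm$ be the set of $f$ with $\hat f\in C_c^\infty(\{|\xi\mp\omega|<2^{-n}\})$. For such $f$, the map $\lambda\mapsto e^{-\Delta}(f^\lambda)$ is continuous into $\mathcal S$. By (F1), $\lambda\mapsto f^\lambda$ is therefore continuous into $F$. Put
$$\mu_n^\pm=\sup_{0\ne f\in W_n^\pm}\frac{\|f\|_\infty}{\|f\|_F},\qquad\mu_n=\min(\mu_n^+,\mu_n^-).$$
These sequences are positive and nonincreasing. They are finite because $f(x)=\langle f(x+\cdot),\psi\rangle$, as in §2. Since $e^\Delta p_n^\pm\in W_n^\pm$ and $e^\Delta p_n^\pm(0)\ge e^{-4}$,
$$\mu_n^\pm\gtrsim1/\|p_n^\pm\|_E . \tag{11}$$

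We claim that there are $c_0>0$ and $n_0$ such that
$$\mu^+_{n-L}\ge c_0\,L\,\mu_n^+\mu_n^-\qquad(L\ge3,\ n-L\ge n_0). \tag{12}$$

Take nonzero $f\in W_n^+$ and $g\in W_n^-$. After translating them and multiplying by constants, we may assume $f(0)=\|f\|_\infty=1$ and $g(0)=\|g\|_\infty=1$. Choose a continuous $\chi$ supported in $[2^{-L},1]$, with $0\le\chi\le1$ and $\int\chi(s)\,ds/s\ge L/2$. Writing $\lambda=s^{-1/2}$, set
$$u(s,x)=\chi(s)\,\lambda f\big((\lambda+1)x\big),\qquad v(s,x)=\lambda g(\lambda x).$$
Then $\|v(s)\|_{s,F}=\|g\|_F$ and $\|u(s)\|_{s,F}=\chi(s)\|f((1+\sqrt s)\,\cdot)\|_F\lesssim\|f\|_F$. Hence $u,v\in\mathcal F_T$, and $w=B(u,v)(1)$ satisfies $\|w\|_F\lesssim\|f\|_F\|g\|_F$. Explicitly,
$$
w=\int_0^1\chi(s)\,\sigma_s(D)q_s\,\frac{ds}s,\qquad
q_s(x)=f\big((\lambda+1)x\big)g(\lambda x),\qquad
\sigma_s(\xi)=e^{-(1-s)|\xi|^2}P(\xi).
$$

Put $\delta=2^{L-n}$. For $s\in\operatorname{supp}\chi$, the spectrum of $q_s$ lies within distance $(2\lambda+1)2^{-n}\le(2^{1+L/2}+1)2^{-n}<\delta$ of $\omega$. Thus $w\in W^+_{n-L}$. Also $q_s(0)=\|q_s\|_\infty=1$.

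For $\delta\le\frac14$, the function $\zeta\mapsto(\sigma_s(\omega+2\delta\zeta)-\sigma_s(\omega))\varphi(\zeta)$ and each of its derivatives are $O(\delta)$, uniformly in $s\in[0,1]$. Its inverse Fourier transform therefore has $L^1$ norm $O(\delta)$. It follows that
$$\sigma_s(D)q_s(0)=\sigma_s(\omega)+O(\delta)=e^{s-1}P(\omega)+O(\delta).$$
If $n_0$ is large, we obtain $\operatorname{Re}\big(w(0)/P(\omega)\big)\ge\frac14\int\chi(s)\,ds/s\ge L/8$. Hence $\mu_{n-L}^+\gtrsim L/(\|f\|_F\|g\|_F)$. Taking the supremum over $f$ and $g$ proves (12).

Now fix a large $n$, and let $L=3+\lceil2/(c_0\mu_n)\rceil\lesssim1/\mu_n$. By (12) and monotonicity, $\mu^+_{k-L}\ge2\mu_k^+$ whenever $n_0+L\le k\le n$. So $2^\nu\mu_n\le\mu_1^+$, where $\nu=\lfloor(n-n_0)/L\rfloor$. If $\mu_n\ge1/n$, this gives $\nu\lesssim\log n$, and so
$$n-n_0<(\nu+1)L\lesssim(\log n)/\mu_n .$$
Whether or not $\mu_n\ge1/n$, we conclude that $\mu_n\lesssim(\log n)/n$.

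If $P(-\omega)\ne0$, then (12) also holds with the signs exchanged, after adjusting $c_0$ and $n_0$. Taking $n=2m$ and $L=m$ gives $\mu_m\ge c_0m\mu_{2m}^2$ for large $m$. So $x_m=c_0m\mu_m/4$ satisfies $x_{2m}\le\sqrt{x_m}$, and is bounded along the powers of 2. By monotonicity, $\mu_n\lesssim1/n$.

Both assertions now follow from (11). ∎

The packets $p_n^\pm$ are bounded in $\dot B^{-1}_{\infty,1}$. So the method fails for $BMO^{-1}$ and for every $\dot B^{-1}_{\infty,q}$, $1\le q\le\infty$. This includes [AT, Corollaire 12].

### A compatible space containing small wave packets

By the Proposition, it remains to find an $\eta$-compatible $E$ with $\|p_n^\pm\|_E\lesssim1/\theta_n$. We use a version of the Besov–Morrey space of [AT, §4.1].

Put $\theta_n=\theta_0$ for $n<0$. On $\mathbb Z$, the sequence $\theta_n$ is nonincreasing, $2^{3n/2}\theta_n$ is nondecreasing, and $\theta_n\le\eta_n$. Either hypothesis of the theorem forces $\theta_n>0$. Define
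$$
N_R(f)=\sup_x\Big(R^{-3}\int_{|y-x|<R}|f(y)|^2dy\Big)^{1/2},\qquad\|f\|_M=\sup_{n\in\mathbb Z}\frac{N_{2^n}(f)}{\theta_n}.
$$
Translations preserve this norm, and convolution with an $L^1$ function is bounded for it. Dilations are locally uniformly bounded, since $N_R(f(\lambda\,\cdot))=N_{\lambda R}(f)\approx N_R(f)$ when $\lambda\approx1$. For every $m$,
$$\|f\|_\infty\lesssim\|f\|_M\lesssim\theta_m^{-1}\big(\|f\|_\infty+2^{-3m/2}\|f\|_2\big). \tag{13}$$
For the first inequality, let $n\to-\infty$. For the second, use $N_{2^n}(f)\lesssim\|f\|_\infty$ when $n\le m$, and $N_{2^n}(f)\le2^{-3n/2}\|f\|_2$ when $n\ge m$.

Let $Y$ consist of the distributions $f=\sum_j\Delta_jf$ with
$$\|f\|_Y=\sup_{\lambda>0}\|\Delta_0(f^\lambda)\|_M<\infty .$$
By (13), $Y$ is a Banach space embedded in $\dot B^{-1}_{\infty,\infty}\subset\mathcal S'$. By (13) with $m=0$ and Bernstein's inequality,
$$\|f\|_Y\lesssim\sup_\lambda\|\Delta_0(f^\lambda)\|_2\lesssim\|f\|_{\dot H^{1/2}},$$
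so $\mathcal S\subset Y$ continuously. Let $E$ be the closure of $\mathcal S$ in $Y$. It satisfies (E1) and (E2).

If $f$ has spectrum in $\Gamma_0$, then $f=\sum_{|i|\le2}\Delta_if$, and $\Delta_0(f^\lambda)=0$ unless $\frac14\le\lambda\le4$. Hence $\|f\|_Y\approx\|f\|_M$. In particular, (13) with $m=n$ gives $\|p_n^\pm\|_E\lesssim1/\theta_n$. By scaling, if $f$ has spectrum in $\Gamma_k$, then
$$2^k\|f\|_Y\approx\sup_n\frac{N_{2^n}(f)}{\theta_{n+k}} . \tag{14}$$

To check (E3), let $f,g\in Y$ have spectra in $\Gamma_k,\Gamma_l$ with $l\le k$, and let $\kappa_j$ be the kernel of $\Delta_j$. By Cauchy–Schwarz and the rapid decay of $\kappa_j$ at scale $2^{-j}$,
$$|\Delta_j(fg)|^2\le\big(|\kappa_j|*|g|^2\big)\big(|\kappa_j|*|f|^2\big)\lesssim N_{2^{-j}}(g)^2\,\big(|\kappa_j|*|f|^2\big).$$
Averaging over balls of radius $2^n$ and using (14), we get
$$N_{2^n}(\Delta_j(fg))\lesssim N_{2^{-j}}(g)\,N_{2^n}(f)\lesssim\theta_{l-j}\,\theta_{n+k}\,2^{k+l}\|f\|_Y\|g\|_Y .$$
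If $\Delta_j(fg)\ne0$, the spectra force $j-3\le k\le\max(j,l)+3$. Therefore $\theta_{n+k}\lesssim\theta_{n+j}$ and $\theta_{l-j}=\theta_{\max(j,l)-j}\lesssim\theta_{k-j}\le\eta_{k-j}$. By (14) again,
$$2^j\|\Delta_j(fg)\|_Y\le C\,\eta_{k-j}\,2^{k+l}\|f\|_Y\|g\|_Y .$$

If $f,g\in E$, approximate them by Schwartz functions and apply this bound to the finitely many relevant pairs of blocks. This shows that $\Delta_j(fg)\in E$. So $E$, with the norm $C\|\cdot\|_Y$, satisfies (E3). This proves Theorem C. ∎
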